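\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\He{\mathbb{H}}
\def\Prob{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}

\begin{document}

\title{On Surfaces That Fill Fractals and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A map of the $n$-cube onto a space of Hausdorff dimension $Q$ has H\"older exponent at most $n/Q$.
We give a general condition under which this exponent is attained, and an obstruction with the same numerical threshold.
The exponent is attained for the $l$-dimensional universal Menger compactum exactly when $n\le l$,
and for a closed connected contact $(2m+1)$-manifold exactly when $n\le 2m$.
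\end{abstract}

\section{Introduction}

Peano's curve \cite{Peano} fills a square without waste. Its H\"older exponent is $\frac12$, and a count of volumes rules out anything larger.
In 1988 V. I. Arnold asked whether a square can fill a cube equally well, that is, with exponent $\frac23$ (\cite{Arnold}, problem 1988-5).
The answer was found only recently. Shchepin \cite{Sch26} and, independently, Badger and Palmer \cite{BP}
mapped the $n$-cube onto the $m$-cube with exponent $\frac nm$. Both works start from Stong's bijections of lattices \cite{Stong}.
They take a Cartesian power of a planar fractal curve, project it linearly, and obtain surjectivity from the arithmetic of digits.

The count of volumes applies to many other spaces. Write $|y-z|$ for the distance in a metric space.
We call a complete metric space $Y$ \emph{regular of dimension $Q$} if it carries a Borel measure $\nu$ with
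$$\nu(B(y,r))\le Cr^Q\quad(r>0),\qquad \nu(B(y,r))\ge C^{-1}r^Q\quad(0<r\le1),$$
and any two points $y,z$ lie in a continuum of diameter at most $C|y-z|$.
A map of $I^n=[0,1]^n$ onto a subset of $Y$ of positive measure has H\"older exponent at most $\frac nQ$.
We call a map $I^n\to Y$ with this exponent \emph{extremal}. We say that $I^n$ \emph{fills} $Y$ if every bounded subset of $Y$
lies in the image of an extremal map.

For curves there is a large supply of examples. By a theorem of Remes \cite{Remes}, a segment can be mapped with the extremal exponent
onto any connected self-similar set satisfying the open set condition.
For $n\ge2$, H\"older surjections with smaller exponents are known in great generality \cite{HT,BK}.
The extremal maps of \cite{Sch26,BP}, however, depend on the linear structure of the target. This article addresses the following question:

\emph{Which spaces are filled by the $n$-dimensional cube?}

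Our starting point is the plan that Shchepin first proposed to Arnold (see \cite{Sch26}).
One divides both spaces into cells, matches the cells so that neighbors go to neighbors, and repeats this inside the cells.
The self-similar form of this plan is impossible \cite{Sch2010}. We change it in two ways.
Each cell of the target receives a large number of cells of the cube, and a cell may pass its mass on to the neighbors of its image.
The first change allows a random choice to be used. The second absorbs the error of that choice completely,
so nothing is lost from one scale to the next.

The only property of $Y$ that we need is \emph{interpolation of type} $(\gamma;D_1,\dots,D_n)$, defined in Section \ref{s-reg}.
Roughly, any $2^k$ nearby points, $k\le n$, span a $k$-cube with H\"older exponent $1/\gamma$, and when the vertices are random,
every point of this cube has a distribution of dimension at least $D_k$.
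Such a cube meets a given ball of relative radius $\eps$ with probability $O(\eps^{D_k-k\gamma})$.

\begin{theorem}\label{th-main}
Suppose that a regular space $Y$ of dimension $Q$ admits interpolation of type $(\gamma;D_1,\dots,D_n)$, where
\begin{equation}\label{cond}
D_k-k\gamma>Q\Bigl(1-\frac kn\Bigr),\qquad k=1,\dots,n.
\end{equation}
Then $I^n$ fills $Y$. If $Y$ is compact, some extremal map of $I^n$ onto $Y$ takes Lebesgue measure to $\nu/\nu(Y)$.
\end{theorem}

Thus it suffices that $k$-cubes in $Y$ can avoid sets of dimension $Q(1-\frac kn)$ with room to spare.
The same number appears in a necessary condition. Call $Y$ \emph{self-similar} if all sufficiently small balls, rescaled to unit radius,
embed in a fixed compact subset of $Y$ with a common bi-Lipschitz constant. We write $\cH^t$ for Hausdorff measure and $\dim$ for topological dimension.

\begin{theorem}\label{th-obst}
Let $Y$ be a self-similar regular space of dimension $Q$, and suppose that the image of some extremal map $I^n\to Y$ has positive measure.
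If $1\le k\le n$ and $\cH^{Q(1-k/n)}(Z)=0$, then $Y\setminus Z$ contains a compactum of topological dimension at least $k$. In particular, $\dim Y\ge n$.
\end{theorem}

Together these theorems solve Arnold's problem for two classical families of spaces.

\begin{theorem}\label{th-menger}
The cube $I^n$ fills the $l$-dimensional universal Menger compactum in $\R^{2l+1}$ if and only if $n\le l$.
\end{theorem}

\begin{theorem}\label{th-heis}
Let $Y$ be the Heisenberg group $\He^m$, or a closed connected contact manifold of dimension $2m+1$, with a Carnot--Carath\'eodory metric, so that $Q=2m+2$.
Then $I^n$ fills $Y$ if and only if $n\le 2m$.
\end{theorem}

They also apply to all Carnot groups. Part (c) below shows that the threshold can lie far below the topological dimension.

\begin{theorem}\label{th-carnot}
Let $G$ be a Carnot group of step $\kappa$ and Hausdorff dimension $Q$.
\begin{enumerate}
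\item[(a)] If $n<Q/\kappa$, then $I^n$ fills $G$. The square fills every Carnot group except the line.
\item[(b)] If $G$ is not abelian and $n\ge\dim G$, the image of every extremal map $I^n\to G$ has measure zero.
\item[(c)] The group $\He^1\times\R^N$ is filled by $I^n$ when $n<\frac23Q$, and is not filled when $n>\frac23Q$.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. Turning a small flow into a bounded displacement (Lemma \ref{transport}) is an idea of Laczkovich \cite{Lacz}.
The blow-up in Lemma \ref{blowup} follows David and Semmes \cite[Chapter 12]{DS}, and sets whose removal lowers the topological dimension
were studied by Balka \cite{Balka}. For $\He^1$ the auxiliary extension result (Lemmas \ref{ext} and \ref{heis}) is essentially due to
Wenger and Young \cite{WY}, and we follow their construction. Extensions into $\He^m$ with smaller exponents were obtained by Schikorra \cite{Schi}.

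\section{Regular Spaces}\label{s-reg}

We use the $l_\infty$ metric on $\R^n$. Balls are closed. The letter $C$ denotes constants that may change from line to line.
In a regular space, balls are compact, and for $r\le1$ a ball of radius $Rr$ contains at most $C(R)$ points that are $r$-separated.

\paragraph{Partitions.}
Let $r\le1$. Choose a maximal $r$-separated subset of $Y$ and attach every point of $Y$ to a nearest point of this subset, breaking ties by a fixed enumeration.
We call the result an \emph{$r$-partition}. Each of its \emph{cells} $P$ has a \emph{center} $z_P$ and satisfies
$B(z_P,r/3)\subset P\subset B(z_P,r)$, so $\nu(P)$ is comparable to $r^Q$.
Two cells are \emph{close} if their centers are at most $3r$ apart. In particular, a cell is close to itself.

\begin{lem}\label{transport}
For every $R$ there is $\eps(R)>0$ with the following property. Let $a,a'$ be functions on the cells of an $r$-partition such that $a(P)\ge\nu(P)/2$ and
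$$a'(P)-a(P)=\sum_{P'}\bigl(F(P',P)-F(P,P')\bigr).$$
Suppose that $|F|\le\eps(R)r^Q$, and that $F(P,P')=0$ when $|z_P-z_{P'}|>Rr$.
Then there is a nonnegative matrix $T(P,P')$, supported on close pairs, with row sums $a(P)$ and column sums $a'(P')$.
\end{lem}
\begin{proof}
Reversing the pairs on which $F$ is negative, we may assume $0\le F\le2\eps(R)r^Q$.
If $F(P,P')\ne0$, the two centers lie in a continuum of diameter at most $CRr$.
This continuum meets at most $C(R)$ cells, and cells with intersecting closures are close.
Hence $P$ and $P'$ are joined by a chain of at most $C(R)$ successively close cells. Send the amount $F(P,P')$ along this chain.

For $P\ne P'$, let $T(P,P')$ be the total amount passing directly from $P$ to $P'$.
The number of chains through a cell is bounded in terms of $R$. Therefore, for small $\eps(R)$, the amount leaving $P$ is at most $a(P)$.
Let $T(P,P)$ be the rest of $a(P)$.
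\end{proof}

\paragraph{Interpolation.}
A \emph{label} is a pair $(y,\omega)\in Y\times[0,1]$. Its second component serves as a source of randomness.
A \emph{labelled $k$-cube of size $s$} is a family of labels $(y_v,\omega_v)$, $v\in\{0,1\}^k$, with $|y_v-y_{v'}|\le2s$.

Let $\gamma\ge1$ and $D_1,\dots,D_n\le Q$. We say that $Y$ \emph{admits interpolation of type} $(\gamma;D_1,\dots,D_n)$ if there are constants
$C_0\ge1$ and $0<s_0\le1$ for which the following holds. For all $s\le s_0$ and $\lambda\ge1$, one can assign to every labelled $k$-cube of size $s$, $0\le k\le n$,
a map $\sigma\colon I^k\to Y$, with $\sigma(x)$ a Borel function of the labels, so that:
\begin{enumerate}
\item[(I1)] $\sigma(v)=y_v$, and the restriction of $\sigma$ to a face is the map assigned to the labels of that face;
\item[(I2)] $|\sigma(x)-\sigma(x')|\le C_0s$ for all $x,x'$, and $|\sigma(x)-\sigma(x')|\le C_0s/\lambda$ when $|x-x'|\le\lambda^{-\gamma}$;
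\item[(I3)] if $k\ge1$, the $y_v$ are distributed by the normalized measure $\nu$ on a common ball of radius $s$, the $\omega_v$ are uniform, and all these variables are independent, then
$$\Prob\bigl(|\sigma(x)-z|\le s/\lambda\bigr)\le C_0\lambda^{-D_k}\qquad(x\in I^k,\ z\in Y).$$
\end{enumerate}
The map $\sigma$ need not be continuous.

\section{Balanced Correspondences}

In this section $Y$ satisfies the hypotheses of Theorem \ref{th-main}, and $\alpha=n/Q$.

\subsection{Combinatorics.}

Let $X$ be a finite or countable disjoint union of copies of $I^n$. Equip it with a measure $\mu$ that is a constant multiple of Lebesgue measure
on each copy, with the constants bounded away from zero. Divide every copy into $N^n$ equal cubes, $N\ge2$, and let $\mu_v$ be the mass of the cube $v$.

A \emph{correspondence of scale $r$} assigns to each cube $v$ a cell $P_v$ of an $r$-partition $\cP$, subject to two conditions:
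\begin{description}
\item[continuity:] intersecting cubes go to close cells;
\item[balance:] each cube $v$ can share its mass among the cells close to $P_v$ so that every cell $P$ receives exactly $\nu(P)$.
\end{description}
The correspondence is \emph{$\theta$-fine} if $\mu_v\le\theta r^Q$ for all $v$.

Write $z_v$ for the center of $P_v$. Balance means that
\begin{equation}\label{balance}
\nu=\sum_v\mu_v\nu_v,
\end{equation}
where $\nu_v$ is a convex combination of the measures $\nu|_P/\nu(P)$ with $P$ close to $P_v$.
It follows that the cubes with $z_v$ in a ball of radius $Rr$ have total mass at most $C(R)r^Q$. In particular, there are finitely many of them.

\paragraph{Children.}
Fix a correspondence of scale $r\le s_0/11$ and a large integer $b$. Divide each cube into $b^n$ equal \emph{children}.
Put $r'=rb^{-\alpha}$ and choose an $r'$-partition $\cS$, whose cells we call \emph{small}. We use the interpolation with
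$$s=11r,\qquad \lambda=11C_0b^{\alpha},$$
so that $C_0s/\lambda=r'$. Put $L=\lceil\lambda^\gamma\rceil$.
Since $D_1\le Q$, condition \eqref{cond} for $k=1$ gives $\alpha\gamma<1$. Thus $L/b\to0$ as $b\to\infty$.
In this section the constants $C$ do not depend on $b$, $r$, or the correspondence.

Identify the cubes of each copy with the vertices of the cubical lattice on $[0,N-1]^n$.
Number the children in each coordinate by $bj+i$, where $0\le j<N$ and $0\le i<b$, and put
$$\chi(bj+i)=\begin{cases}j+\max(0,\,i-b+L)/L,& j<N-1,\\ j,& j=N-1.\end{cases}$$
Applied coordinatewise, $\chi$ takes a child $u$ of $v$ to a point of a face of the lattice that contains $v$.
Intersecting children go to points of a common face at distance at most $1/L$.
Call $u$ a \emph{child of rank $k$} if exactly $k$ coordinates of $\chi(u)$ are non-integer.
The children of rank $k$ make up at most the fraction $\binom nk(L/b)^k$ of their parent. For children of rank zero, $\chi(u)=v$.
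Let $e_v\le nL/b$ be the fraction of children of $v$ that have positive rank.

Suppose that each $v$ has a label $(y_v,\omega_v)$ with $|y_v-z_v|\le8r$.
On any face containing $v$, the points of all the labels lie in $B(z_v,s)$.
By (I1), the interpolation therefore defines a single map $\sigma$ on the union of all faces.
Send the child $u$ to the small cell $S_u$ containing $\sigma(\chi(u))$. By (I2), for every choice of labels:
\begin{enumerate}
\item[(A)] intersecting children go to close small cells;
\item[(B)] the children of $v$ go to small cells within distance $Cr$ of $z_v$.
\end{enumerate}
It remains to achieve balance. We do this first on average, and then exactly.

\subsection{Balancing.}

\begin{lem}\label{mean}
If $b$ is large enough, there are independent random labels for which the expected mass sent to each small cell $S$ equals $\nu(S)$.
\end{lem}
\begin{proof}
Choose a constant $K$ with $2/\nu(P)\le Kr^{-Q}$ for all $P\in\cP$.
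Let $\Pi_v$ be the set of probability measures on $B(z_v,8r)$ whose density with respect to $\nu$ is at most $Kr^{-Q}$ and is constant on every small cell.
This is a compact convex set in a finite-dimensional space. Assume $2r'\le r$. Then $\Pi_v$ is nonempty, since it contains the average of $\nu_v$ over the small cells.

Given $\pi=(\pi_v)\in\Pi=\prod_v\Pi_v$, choose $y_v$ with law $\pi_v$ and $\omega_v$ uniformly, all independently.
Let $\tau_v(S)$ be the expected mass of the children of $v$ of positive rank that are sent to $S$.
Regard $\tau_v$ as a measure with constant density on every small cell. Its total mass is $e_v\mu_v$. Put $\tau=\tau(\pi)=\sum_v\tau_v$.
We must find $\pi$ such that $\pi'=\pi$ solves the equation
\begin{equation}\label{fix}
\sum_v(1-e_v)\mu_v\pi'_v=\nu-\tau(\pi).
\end{equation}

We first estimate $\tau$. On each face, the joint law of the labels is at most $C$ times the law in (I3).
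A small cell is covered by $C$ balls of radius $s/\lambda$. So a child of rank $k\ge1$ is sent to a given $S$ with probability at most $C\lambda^{-D_k}$.
By (B), the cubes whose children can reach $S$ have total mass at most $Cr^Q$.
Since $\nu(S)\ge C^{-1}r^Q\lambda^{-Q}$ and $b\ge C^{-1}\lambda^{Q/n}$,
$$\frac{\tau(S)}{\nu(S)}\le C\sum_{k=1}^n\lambda^{Q-D_k}\Bigl(\frac Lb\Bigr)^k\le C\sum_{k=1}^n\lambda^{Q(1-k/n)-(D_k-k\gamma)}=:\eta.$$
By \eqref{cond}, $\eta\to0$ as $b\to\infty$. We may assume that $\eta\le\frac12$ and $e_v\le\frac12$.

Next we show that \eqref{fix} has a solution $\pi'\in\Pi$ for every $\pi\in\Pi$. Consider the measures
$$a=\sum_v(1-e_v)\mu_v\nu_v,\qquad a'=\nu-\tau.$$
Both lie between $\nu/2$ and $\nu$. By \eqref{balance}, $a'-a=\sum_v(e_v\mu_v\nu_v-\tau_v)$.
Hence their values on the cells of $\cP$ satisfy the identity of Lemma \ref{transport} with
$$F(P,P')=\sum_v\tau_v(P)\,\nu_v(P').$$
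We have $0\le F\le\tau(P)\le C\eta r^Q$, and $F$ vanishes when the centers are more than $Cr$ apart.
So for large $b$ the lemma provides a matrix $T$. Put
$$\rho_v=\sum_{P,P'}\nu_v(P)\,\frac{T(P,P')}{a(P)}\,\frac{a'|_{P'}}{a'(P')}.$$
This is a probability measure on $B(z_v,7r)$ with density at most $Kr^{-Q}$, and $\sum_v(1-e_v)\mu_v\rho_v=a'$.
Let $\pi'_v$ be the average of $\rho_v$ over the small cells. Averaging does not change $a'$, so $\pi'$ belongs to $\Pi$ and solves \eqref{fix}.

On each small cell, equation \eqref{fix} involves finitely many coordinates. It is linear in $\pi'$ and polynomial in $\pi$.
Thus the solution set is a nonempty convex subset of $\Pi$, and as a function of $\pi$ it has closed graph.
Since $\Pi$ is a compact convex subset of a locally convex space, the Kakutani--Fan--Glicksberg theorem \cite{Glick} gives a fixed point.
\end{proof}

\begin{lem}\label{step}
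There are $b\ge2$ and $\theta>0$ with the following property. For every $\theta$-fine correspondence of scale $r\le s_0/11$,
the children admit a $\theta$-fine correspondence of scale $rb^{-\alpha}$ satisfying \textup{(B)}.
\end{lem}
\begin{proof}
Fix $b$ and random labels as in Lemma \ref{mean}, with $2r'<r$. The mass of a child is at most
$\theta r^Qb^{-n}=\theta r'^Q$, so fineness is preserved. Continuity holds by (A).

For $P\in\cP$ and $S\in\cS$, let $W(P,S)$ be the mass of the children that are sent to $S$ and whose parents correspond to $P$.
Put $\Delta=W-\E W$. By (B), there is $R=R(b)$ such that $\Delta(P,S)=0$ unless $|z_P-z_S|\le(R-1)r'$. Let $\eps=\eps(R)$.

Changing the label of a cube $v'$ changes $W(P,S)$ by at most the total mass $c_{v'}$ of the cubes that meet $v'$ and correspond to $P$.
We have $c_{v'}\le3^n\theta r^Q$ and $\sum c_{v'}\le Cr^Q$. The bounded differences inequality \cite{McD} gives
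$$\Prob\bigl(|\Delta(P,S)|>\eps r'^Q\bigr)\le2\exp\Bigl(-\frac{2\eps^2r'^{2Q}}{\sum c_{v'}^2}\Bigr)\le2\exp\Bigl(-\frac{\eps^2}{Cb^{2n}\theta}\Bigr).$$
Let $A_P$ be the event that $|\Delta(P,S)|>\eps r'^Q$ for some $S$. The number of relevant $S$ is bounded in terms of $b$,
so $\Prob(A_P)\to0$ uniformly as $\theta\to0$.
The event $A_P$ is determined by the labels of the cubes that correspond to cells close to $P$. It is therefore independent of the family of all other such events, apart from at most $C$ of them.
By the Lov\'asz local lemma \cite{AS}, for small $\theta$ any finite family of these events can be avoided.
Each $S_u$ has finitely many possible values, and each $A_P$ involves finitely many children.
A diagonal argument now gives an assignment $u\mapsto S_u$ with properties (A) and (B) for which $|\Delta|\le\eps r'^Q$ everywhere.

Let $a'(S)$ be the mass sent to $S$. By Lemma \ref{mean} and conservation of mass,
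$$\sum_P\Delta(P,S)=a'(S)-\nu(S),\qquad\sum_S\Delta(P,S)=0.$$
Let $S^P$ be the small cell containing $z_P$; these cells are distinct. Put $F(S^P,S)=\Delta(P,S)$, and $F=0$ on all other pairs.
Lemma \ref{transport}, applied to $\cS$ with $a=\nu$, gives a matrix $T$.
Let each child sent to $S'$ give the fraction $T(S,S')/a'(S')$ of its mass to $S$. Then $S$ receives exactly $\nu(S)$, which is balance.
\end{proof}

\subsection{Passage to the limit.}

\begin{lem}\label{glue}
A connected union of finitely many images of extremal maps is the image of an extremal map.
\end{lem}
\begin{proof}
List the maps $f_1,\dots,f_q$, with repetitions, so that $f_i(x_i')=f_{i+1}(x_{i+1})$ for some points $x_i,x_i'\in I^n$.
Precompose $f_i$ with a Lipschitz map of $I^n$ onto itself that takes two opposite faces to $x_i$ and $x_i'$.
Then place the resulting maps side by side on $q$ slabs of the cube.
\end{proof}

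\begin{proof}[Proof of Theorem \ref{th-main}]
Take $b,\theta$ from Lemma \ref{step}, put $r=s_0/11$, and fix an $r$-partition. We first construct a $\theta$-fine correspondence.

If $Y$ is not compact, let $X$ have one copy of $I^n$ of mass $\nu(P)$ for each cell $P$. Send all cubes of that copy to $P$, and take $N$ large.

If $Y$ is compact, let $X=I^n$ have mass $\nu(Y)$. Since $Y$ is connected, there is a finite sequence of successively close cells $P^1,\dots,P^q$ that contains every cell.
Cut $I^n$ into $q$ parallel slabs. Let the mass of the $i$th slab be $\nu(P^i)$ divided by the number of occurrences of $P^i$ in the sequence.
Send a cube to $P^i$ if its center lies in the $i$th slab. When $1/N$ is less than the width of every slab, continuity and balance hold.
For large $N$ the correspondence is $\theta$-fine.

Lemma \ref{step} now gives correspondences of all scales $r_j=rb^{-j\alpha}$.
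Define $f_j\colon X\to Y$ by $f_j=z_v$ on each cube $v$ of the $j$th subdivision, using half-open cubes.
By (B), $|f_{j+1}-f_j|\le Cr_j$, so the maps converge to a map $f$ with $|f-f_j|\le Cr_j$.
Two points of one copy at distance at most $N^{-1}b^{-j}$ lie in intersecting closed cubes of the $j$th subdivision.
Their images are therefore at most $Cr_j$ apart. Thus $f$ has exponent $\alpha$ on every copy.

By \eqref{balance}, the image of $\mu$ under $f_j$ can be moved to $\nu$ by displacements of at most $4r_j$. Hence $f$ takes $\mu$ to $\nu$, and $f(X)$ is dense.
A bounded set meets the images of only finitely many copies. So $f(X)$ is also closed, and $f(X)=Y$. This settles the compact case.
In general, a bounded set lies in a bounded connected set, and Lemma \ref{glue} applies to the copies whose images meet the latter.
\end{proof}

The simplest application already contains the theorem of \cite{Sch26,BP}, which is the case of equal exponents.

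\begin{cor}
If $0<\alpha_i<1$ and $\alpha_1+\dots+\alpha_m=n$, there is a measure-preserving map of $I^n$ onto $I^m$ whose $i$th coordinate has H\"older exponent $\alpha_i$.
\end{cor}
\begin{proof}
Let $\alpha=\min\alpha_i$ and give $I^m$ the metric $\max_i|y_i-z_i|^{\alpha/\alpha_i}$. This space is regular of dimension $Q=n/\alpha$.
Multilinear interpolation satisfies (I1) and (I2) with $\gamma=\max\alpha_i/\alpha<Q/n$.
The point $\sigma(x)$ is a convex combination of the $y_v$ in which some weight is at least $2^{-n}$.
Conditioning on the other vertices gives (I3) with $D_k=Q$. So \eqref{cond} holds.
\end{proof}

\section{The Obstruction}

\begin{lem}\label{blowup}
Under the hypotheses of Theorem \ref{th-obst}, there is a finite-to-one extremal map $F\colon I^n\to Y$ such that
$\cH^t(Z)=0$ implies $\cH^{tn/Q}(F^{-1}Z)=0$.
\end{lem}
\begin{proof}
Let $f$ be the given map, let $\alpha=n/Q$, and let $\mu$ be the image of Lebesgue measure under $f$.
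By the maximal inequality, $\sup_r r^{-Q}\mu(B(y,r))$ is finite for $\nu$-almost all $y$. Also, $f$ takes null sets to null sets.
Hence, for some $T$, the set
$$A=\{x\mid \mu(B(f(x),r))\le Tr^Q\text{ for all }r\}$$
has positive measure. Let $x_0$ be a density point of $A$ in the interior of the cube, and let $\eps_i\to0$.
Compose the maps $x\mapsto f(x_0+\eps_ix)$, $x\in[-2,2]^n$, with the rescaled embeddings of the balls $B(f(x_0),C\eps_i^\alpha)$.
A subsequence converges uniformly to a map $F$ with exponent $\alpha$.

Let $\rho\le1$, and let $x_1,\dots,x_q\in I^n$ be $\rho$-separated points whose images under $F$ form a set of diameter at most $\rho^\alpha$.
The open cubes of side $\eps_i\rho$ centered at the points $x_0+\eps_ix_j$ are disjoint.
For large $i$ their union meets $A$, and its image under $f$ has diameter at most $C(\eps_i\rho)^\alpha$.
Therefore $q(\eps_i\rho)^n\le CT(\eps_i\rho)^n$, that is, $q\le CT$.

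So the preimage in $I^n$ of any set of diameter at most $\rho^\alpha$ is covered by a bounded number of balls of radius $\rho$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-obst}]
By Lemma \ref{blowup}, $\cH^{n-k}(F^{-1}Z)=0$. Hence some section $\Sigma=I^k\times\{x\}$ misses $F^{-1}Z$.
A finite-to-one map of a compactum does not lower topological dimension \cite[Theorem VI.7]{HW}.
Thus $F(\Sigma)$ is the required compactum. The last assertion is the case $k=n$, $Z=\emptyset$.
\end{proof}

\section{Menger Sponges}

Fix a base $p\ge3$ and a nonempty interval of digits that contains neither $0$ nor $p-1$. Call these digits \emph{inner}, and let $w$ be the number of the other digits.
Let $E^j\subset\{0,\dots,p-1\}^d$ be the set of vectors with at most $j$ inner entries. For $1\le l<d$, the \emph{sponge} is
$$M=\Bigl\{\sum_{i=1}^\infty p^{-i}e_i\Bigm| e_i\in E^l\Bigr\}.$$
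The universal Menger compactum is the case $p=3$, $w=2$, $d=2l+1$.

It is classical that $M$ is a continuum and $\dim M=l$. For each $h$, the set $p^hM$ is a union of copies $e_0+M$, where $e_0$ runs over a set $\cE_h\subset\Z^d$.
Copies lying in intersecting unit cubes have a common corner. It follows that $M$ is regular of dimension $Q=\log_p|E^l|$,
with $\nu$ the measure for which the $e_i$ are independent and uniform.
It is self-similar, because the copies can form only finitely many patterns around a unit cube.

\paragraph{Complexes of digits.}
Let $K^j$ be the union of the unit lattice faces, of all dimensions, whose vertices belong to $E^j$.
Contracting the two intervals of non-inner digits in every coordinate deforms $K^j$ onto the $j$-skeleton of a $d$-cube. So $K^j$ is $(j-1)$-connected.

Suppose that some points of $\cE_h$ lie in a common unit cube, and let $c$ be the smallest lattice face containing them.
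Let $K(c)$ be the union of the faces of $c$ whose vertices belong to $\cE_h$.

\begin{lem}\label{star}
The complex $K(c)$ is contractible.
\end{lem}
\begin{proof}
For two consecutive integers, the sets of positions of inner digits differ in at most one element.
In each free coordinate of $c$, choose the endpoint with the smaller set, or either endpoint if the sets agree. This gives a vertex $o$ of $c$.
A vertex of $c$ that belongs to $\cE_h$ stays in $\cE_h$ when some of its coordinates are replaced by those of $o$.
Hence $K(c)$ is star-shaped about $o$.
\end{proof}

\begin{lem}\label{sponge}
For $n\le l$ and every $\gamma>1$, the sponge admits interpolation of type $(\gamma;D_1,\dots,D_n)$ with $D_k=\log_p|E^{l-k}|$.
\end{lem}
\begin{proof}
Given $s$ and $\lambda$, choose $h$ and $J$ with $p^{-h-1}\le2s<p^{-h}$ and $p^J\le\lambda<p^{J+1}$. Rescale by $p^h$.
The points of a labelled $k$-cube then have expansions $y_v=\sum_{i\ge0}p^{-i}e_i(v)$, with $e_0(v)\in\cE_h$ and $e_i(v)\in E^l$ for $i\ge1$.
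We use the lexicographically first such expansion; it is unique almost everywhere.
The vectors $e_0(v)$ lie in a common unit cube. Use $\omega_v$ to produce independent uniform vectors $e_{i,j}(v)\in E^{l-j}$ for $1\le i\le J$, $1\le j\le n$.
We interpolate each level $i$ separately by a piecewise linear map $u_i\colon I^k\to\R^d$.

Put $u_0(v)=e_0(v)$. Extend $u_0$ by induction on dimension so that each $j$-face goes into the $j$-skeleton of $K(c)$,
where $c$ is spanned by the values at the vertices of that face. Lemma \ref{star} makes this possible.

For $i\ge1$, subdivide $I^k$ by halving each coordinate. Put $u_i(v)=e_i(v)$.
At the center of a $j$-face of $I^k$ with lowest vertex $v$, put $u_i=e_{i,j}(v)$.
Consider a $j$-cell of the subdivision on which exactly $q$ coordinates are identically $\frac12$.
By induction on $j$, extend $u_i$ so that this cell goes into the $j$-skeleton of $K^{l-q}$.
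This is possible because its boundary already goes there and $j\le l-q$.

We fix all these extensions once for each assignment of vertex values, by induction on $k$, so that they agree on faces.
Up to translation there are finitely many assignments. Thus the $u_i$ have a common Lipschitz constant.

We now change the levels one at a time. Divide $[0,1]$ into $2J+1$ equal intervals and mark them, in order,
$$J,\ J-1,\ \dots,\ 1,\ 0,\ 1,\ \dots,\ J-1,\ J.$$
Let $\varphi_0$ rise linearly from $0$ to $1$ on the interval marked $0$.
For $i\ge1$, let $\varphi_i$ rise from $0$ to $\frac12$ on the first interval marked $i$, and from $\frac12$ to $1$ on the second.
These continuous functions are constant on all other intervals. Apply them coordinatewise. Put $\sigma(v)=y_v$ at the vertices, and elsewhere
\begin{equation}\label{sum}
\sigma(x)=\sum_{i=0}^Jp^{-i}U_i,\qquad U_i=u_i(\varphi_i(x)).
\end{equation}

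Let us check that $\sigma(x)\in p^hM$. Give each coordinate of $x$ the mark of an interval containing it.
Let $k_i$ coordinates have mark $i$, and put $q_i=k_0+\dots+k_{i-1}\le k$.
For $i\ge1$, the function $\varphi_i$ equals $\frac12$ on the coordinates with smaller marks, and $0$ or $1$ on those with larger marks.
Hence $U_i\in K^{l-q_i}$. Moreover, every $U_i$, including $U_0$, has at most $k_i$ non-integer coordinates.

Fix $i\le J$. In all but at most $q_i$ coordinates, the vectors $U_0,\dots,U_{i-1}$ are integers.
In such a coordinate, the $i$th digit of \eqref{sum} is the entry of $U_i$ rounded up or down, because $\sum_{j>i}p^{i-j}U_j\in[0,1)^d$.
So for $1\le i\le J$ the $i$th digit vector differs from a vector of $E^{l-q_i}$ in at most $q_i$ places, and it lies in $E^l$.
For $i=0$ the same argument puts the integer part in $\cE_h$.
Beyond level $J$, at most $k\le l$ coordinates have nonzero digits. Thus $\sigma(x)\in p^hM$.

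Property (I1) holds by construction. The sum \eqref{sum} is $C(2J+1)$-Lipschitz, and at a vertex $v$ it differs from $y_v$ by at most $p^{-J}$.
Since $\gamma>1$, this gives (I2).

To prove (I3), note that the normalized measure of a ball of radius $s$ is at most $C$ times the sum of the natural probability measures on boundedly many copies $e_0+M$.
We may therefore fix the $e_0(v)$ and take the other $e_i(v)$ independent and uniform. At a vertex the estimate is clear.
For any other $x$, condition on all vectors of the levels with $k_i>0$. There are at most $n$ such levels.
At each remaining level $i\ge1$, the point $\varphi_i(x)$ is a vertex of the subdivision.
So these $U_i$ are independent and uniform on the sets $E^{l-q_i}\supset E^{l-k}$.
Different outcomes give values of \eqref{sum} at least $p^{-J}$ apart.
Hence a ball of radius $p^{-J}$ contains $\sigma(x)$ with probability at most $3^d|E^{l-k}|^{n-J}\le C\lambda^{-D_k}$.
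\end{proof}

\begin{theorem}\label{th-sponge}
If $w^d>p^l$, then $I^n$ fills the sponge $M$ if and only if $n\le l$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{th-obst}. Let $n\le l$.
The numbers $|E^j|$ are the partial sums of the log-concave sequence $\binom di(p-w)^iw^{d-i}$, so they also form a log-concave sequence.
Since $|E^0|=w^d>p^l$,
$$D_k\ge\Bigl(1-\frac kl\Bigr)Q+\frac kl\log_pw^d>\Bigl(1-\frac kn\Bigr)Q+k.$$
Thus \eqref{cond} holds for $\gamma$ close to $1$, and Theorem \ref{th-main} applies.
\end{proof}

Theorem \ref{th-menger} follows, because $2^{2l+1}>3^l$. The case $d=3$, $l=2$, $p=5$, $w=4$ gives an example in ordinary space:
the square fills the sponge obtained by repeatedly removing the central one of $125$ equal cubes.

\section{Carnot Groups}

Let $G$ be a Carnot group with dilations $\delta_\lambda$, Carnot--Carath\'eodory distance $|y-z|$, and Haar measure $\nu$ (see \cite{Gromov}).
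It is a self-similar regular space, and $\nu$ is invariant on both sides.
Let $\rho$ be a left-invariant Riemannian distance for which the layers are orthogonal and $\rho(y,z)\le|y-z|$.
A bound on either distance gives a bound on the other. The operation
$$[y,z]_t=y\exp\bigl(t\log(y^{-1}z)\bigr),\qquad 0\le t\le1,$$
is smooth and commutes with left translations. It is therefore $\rho$-Lipschitz in $(y,z,t)$ on pairs at bounded distance.

\subsection{Extensions.}

We call $\beta\in(0,1]$ an \emph{extension exponent} of $G$ if, for each $k$, every map $\partial I^k\to G$ with H\"older exponent $\beta$ and constant $H$
extends to $I^k$ with the same exponent and constant $C_kH$.

\begin{lem}\label{group}
If $G$ has an extension exponent $\beta>n/Q$, then $I^n$ fills $G$.
\end{lem}
\begin{proof}
We construct interpolation of type $(1/\beta;Q,\dots,Q)$, which satisfies \eqref{cond}. By scaling, take $s=1$. We do not use the $\omega_v$.

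Suppose that, in dimensions below $k$, we have a Borel rule that commutes with left translations and gives maps with exponent $\beta$ and bounded H\"older constant.
It defines a map on the boundary of any labelled $k$-cube. Let $y_0$ be the point attached to the origin of the cube, and suppose first that $y_0$ is the identity.
The maps $I^k\to G$ with this value at the origin and a fixed bound on the H\"older constant form a compact metric space.
Restriction to the boundary is continuous on this space, so it has a Borel right inverse on its image.
This selects an extension. For general $y_0$, define the extension by left translation. Properties (I1) and (I2) follow.

Now $\sigma(x)=y_0\xi$, where $\xi$ depends only on $x$ and the elements $y_0^{-1}y_v$. Take $y_0$ and these elements as variables.
This change preserves Haar measure, and the elements $y_0^{-1}y_v$ range over a fixed ball.
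When they are fixed, the set of $y_0$ with $y_0\xi\in B(z,1/\lambda)$ has measure $C\lambda^{-Q}$, by right invariance. This proves (I3).
\end{proof}

\begin{lem}\label{ext}
Let $\lambda>1$ and $\Lambda=\lambda^{1/\beta}$. Suppose that $g\colon G\to G$ is $\Lambda$-Lipschitz with respect to $\rho$ and lies at bounded distance from $\delta_\lambda$.
Then $\beta$ is an extension exponent.
\end{lem}
\begin{proof}
Consecutive maps $\delta_\lambda^{-j}g^j$ differ by at most $C\lambda^{-j}$. They converge to a map $h$ at bounded distance from the identity, and $hg=\delta_\lambda h$.
If $\rho(y,z)\le C\Lambda^{-j}$, then $g^jy$ and $g^jz$ are at bounded distance, so
$|h(y)-h(z)|=\lambda^{-j}|h(g^jy)-h(g^jz)|\le C\lambda^{-j}$. Thus, for pairs at bounded distance,
\begin{equation}\label{h}
|h(y)-h(z)|\le C\rho(y,z)^\beta.
\end{equation}

Let $f$ be a map of the boundary of $[-1,1]^k$ with exponent $\beta$. By scaling, assume that its H\"older constant is $1$.
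The map $\delta_\lambda^jf$ has bounded oscillation on the cells of a grid with mesh comparable to $\Lambda^{-j}$.
Interpolate its values at the vertices by the operation $[\cdot,\cdot]_t$, one coordinate after another.
This gives a map $\psi_j$ at bounded distance from $\delta_\lambda^jf$ that is $C\Lambda^j$-Lipschitz with respect to $\rho$. We may take $\psi_1$ constant.

For $j\ge1$, write the points of the layer $1-\Lambda^{-j}\le|x|\le1-\Lambda^{-j-1}$ as $(\xi,t)$, where $\xi=x/|x|$ and $t\in[0,1]$ increases linearly with $|x|$. Put
$$\tilde f(x)=\delta_\lambda^{-j-1}h\bigl([\,g\psi_j(\xi),\psi_{j+1}(\xi)]_t\bigr).$$
The relation $hg=\delta_\lambda h$ makes the formulas agree on adjacent layers. Extend $\tilde f$ by a constant to the inner cube.

The two points in brackets are at bounded distance, so the argument of $h$ is $C\Lambda^j$-Lipschitz in $x$.
By \eqref{h}, $|\tilde f(x)-\tilde f(x')|\le C|x-x'|^\beta$ for points of the $j$th layer at distance at most $\Lambda^{-j}$.
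Also, $|\tilde f(x)-f(\xi)|\le C\Lambda^{-j\beta}$ on this layer.
The first estimate handles pairs whose distance is small compared with their distance to the boundary. The second handles all other pairs.
\end{proof}

Taking $g=\delta_\lambda$, we see that $1/\kappa$ is an extension exponent of every group of step $\kappa$.
For $\He^m$ this covers only $n\le m$, so we need a better map $g$.

\begin{lem}\label{heis}
Every $\beta<\frac{m+1}{m+2}$ is an extension exponent of $\He^m$.
\end{lem}
\begin{proof}
Put $\gamma=\frac{m+2}{m+1}$ and $d=2m+1$. Let $\Gamma$ be the integer lattice in $\He^m$, and fix a smooth triangulation of the closed manifold $N=\Gamma\backslash\He^m$.
For an integer $\lambda$, the dilation $\delta_\lambda$ descends to $N$.
We measure lengths and volumes in the simplicial metric, which is equivalent to $\rho$. Volumes of maps count multiplicity, and the constants $C$ do not depend on $\lambda$.

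Lipschitz maps from subsets of $\R^m$ into $\He^m$ with the Carnot--Carath\'eodory metric have Lipschitz extensions to $\R^m$ \cite{Gromov,WY10}.
Start from the identity on the vertices of the lifted triangulation and extend it equivariantly.
Use this theorem up to dimension $m$, and the contractibility of the group in higher dimensions.
We obtain a Lipschitz map $\phi\colon N\to N$ that is Carnot--Carath\'eodory Lipschitz on the $m$-skeleton. It is homotopic to the identity by the operation $[\cdot,\cdot]_t$.
The volume of $\delta_\lambda\phi$ on a $k$-simplex is at most $C\lambda^k$ for $k\le m$.
For $k>m$ it is at most $C\lambda^{k+1}$, since the singular values of $\delta_\lambda$ are $\lambda^2,\lambda,\dots,\lambda$.
In all cases it is at most $C\lambda^{k\gamma}$.

We deform $\delta_\lambda\phi$ to a Lipschitz map $g$ that preserves skeleta and has the following form.
Each $k$-simplex, $k\ge1$, contains finitely many disjoint \emph{marked} simplices on which $g$ is affine and $C\lambda^\gamma$-Lipschitz,
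and the rest of it is mapped into the $(k-1)$-skeleton.
Suppose that this is done below dimension $k$ and that the volume bounds still hold. We make three homotopies of the map on the $k$-skeleton, each fixed on the $(k-1)$-skeleton.
For $k=0$ only the first is needed.

First, push the map into the $k$-skeleton by radial projections in simplices of decreasing dimension.
As in the deformation theorem of Federer and Fleming \cite{FF}, the centers can be chosen off the image
so that the $k$-volume of the result and the $(k+1)$-volume of the homotopy are at most $C\lambda^{k\gamma}$.

Second, use the area formula to choose an interior point of each $k$-simplex with at most $C\lambda^{k\gamma}$ preimages, at each of which the map has an invertible differential.
Near each preimage, replace the map by its affine approximation using a cutoff function. In a small enough neighborhood this creates no new preimages.
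A small homothetic copy of the target simplex about the chosen point then has a preimage consisting of disjoint simplices, each mapped affinely onto it.
Compose with the map that expands this copy to the whole simplex and projects its complement radially to the boundary.

Third, each $k$-simplex has room in its interior for $C\lambda^{k\gamma}$ disjoint regular simplices of diameter comparable to $\lambda^{-\gamma}$.
Precompose with a diffeomorphism, isotopic to the identity relative to the boundary, that takes such simplices affinely onto those found in the second step.
It exists by isotopy extension: one can shrink the simplices, move them, and change their shapes through orientation-preserving affine maps.
For $k=1$ we keep their order. These regular simplices are the marked ones.

Extend the three homotopies over the higher simplices by inserting their tracks as collars.
The first adds at most $C\lambda^{k\gamma}$ to the volumes in dimension $k+1$ and nothing in higher dimensions.
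The other two stay in the $k$-skeleton and add nothing. This completes the induction.

Let $K\ge1$ bound the stretching of lengths by $g$; it may depend on $\lambda$ in any way.
Let $\ell_k(j)$ be the largest stretching of lengths by $g^j$ on the $k$-skeleton, with $\ell_0=0$. The form of $g$ gives
$$\ell_k(j)\le\max\bigl(C\lambda^\gamma\,\ell_k(j-1),\ K\,\ell_{k-1}(j-1)\bigr),$$
whence $\ell_d(j)\le K^d(C\lambda^\gamma)^j$. Since $\gamma<1/\beta$, we can fix $\lambda$ with $C\lambda^\gamma<\lambda^{1/\beta}$.
The map $g^j$ is homotopic to $\delta_{\lambda^j}$, so it has a lift to $\He^m$ at bounded distance from $\delta_{\lambda^j}$.
For large $j$ this lift is $\lambda^{j/\beta}$-Lipschitz with respect to $\rho$, and Lemma \ref{ext} applies.
\end{proof}

\subsection{Filling the groups.}

\begin{proof}[Proof of Theorem \ref{th-carnot}]
(a) The first assertion follows from Lemma \ref{group} with $\beta=1/\kappa$.
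A non-abelian group has $Q\ge1+\kappa(\kappa+1)/2$. So $Q>2\kappa$ for all Carnot groups except $\R$, $\R^2$, and $\He^1$.
The plane is filled by linear maps. The square fills $\He^1$ by Lemmas \ref{group} and \ref{heis}, since $\frac12<\frac23$.

(b) Let $d=\dim G<Q$. By Theorem \ref{th-obst}, only the case $n=d$ needs proof.
Join each pair of points of a countable dense set by a geodesic, and let $Z$ be the union of these geodesics. Then $\cH^{Q/d}(Z)=0$.
If some extremal map had an image of positive measure, Theorem \ref{th-obst} with $k=d-1$ would give a compactum $K\subset G\setminus Z$ with $\dim K\ge d-1$.

This compactum is nowhere dense, so $\dim K=d-1$. By Alexandroff's theorem \cite{Alex}, a $(d-1)$-dimensional compactum in $\R^d$ separates some connected open set $U$.
Write $U\setminus K$ as a union of two disjoint nonempty open sets. Their closures have a common point in $U$.
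Choose points of our dense set near this point, one on each side. The geodesic joining them stays in $U$, so it meets $K$. This is a contradiction.

(c) Here $Q=N+4$. Every $\beta<\frac23$ is an extension exponent of both factors, and hence of the product. Lemma \ref{group} gives the first assertion.

Suppose that $\alpha=n/Q>\frac23$ and that $I^n$ fills the group. Take $F$ from Lemma \ref{blowup}, and let $F_1$ be its component in $\He^1$.
Every fiber $F_1^{-1}(y)=F^{-1}(\{y\}\times\R^N)$ has Hausdorff dimension at most $\alpha N=n-4\alpha<n-1$.
Thus $F_1$ is not constant, and no closed subset of a fiber separates the cube.
But Z\"ust \cite{Zust} proved that a map of a cube into $\He^1$ with exponent greater than $\frac23$ factors through a continuous map onto a tree.
This tree contains an arc. The preimage of an interior point of the arc separates the cube and lies in a fiber of $F_1$, which is a contradiction.
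\end{proof}

\begin{proof}[Proof of Theorem \ref{th-heis}]
If $n\le2m$, then
$$\frac nQ\le\frac m{m+1}<\frac{m+1}{m+2},$$
so $I^n$ fills $\He^m$ by Lemmas \ref{group} and \ref{heis}. For $n\ge2m+1$ it does not, by Theorem \ref{th-carnot}(b).

By Darboux's theorem, a contact manifold is locally bi-Lipschitz to $\He^m$.
Let $n\le2m$. After a dilation and a translation, an extremal image that covers a ball of $\He^m$ fits into any given chart.
Hence every point of the manifold has a neighborhood that is the image of an extremal map. Compactness and Lemma \ref{glue} give a surjection.
Conversely, given an extremal surjection, divide the cube into subcubes that are each mapped into a chart.
One of them has an image of positive measure, so $n\le2m$ by Theorem \ref{th-carnot}(b).
\end{proof}

\section{Conclusion.}

The extremal exponent in Arnold's problem does not depend on a linear or arithmetic structure in the target.
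It is attained whenever cubes in the target can be spread out sufficiently. Unlike the maps of \cite{Sch26,BP}, ours are not given by formulas.

Theorems \ref{th-main} and \ref{th-obst} have the same threshold, but they are not exact converses.
They leave open the sponges with $w^d\le p^l$, including the one in $\R^3$ that keeps $26$ cubes out of $27$.
They also leave open the range $Q/\kappa\le n<\dim G$ for general Carnot groups.

\end{document}
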